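\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\Bh}{\widehat{\mathcal B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\newcommand{\Db}{\overline{\Delta}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fr}{Fr}
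\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Eminent pre-Nichols algebras over non-abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a simple Yetter--Drinfeld module of dimension greater than one over a finite group generated by its support, and suppose that its Nichols algebra is finite-dimensional. We classify the pre-Nichols algebras of $V$ of finite Gelfand--Kirillov dimension. All of them are quotients of one central extension of the Nichols algebra, which is therefore eminent in the sense of Andruskiewitsch and Sanmarco. If the support is a faithful rack, there are at most three such algebras, and their Gelfand--Kirillov dimension is at most one. The same bound follows for the corresponding pointed Hopf algebras. The proof uses the hard Lefschetz theorem and does not require a list of the modules $V$.
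\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $V$ a finite-dimensional complex Yetter--Drinfeld module over $G$. A \emph{pre-Nichols algebra} of $V$ is a graded Hopf algebra $R$ in Yetter--Drinfeld modules lying between the tensor algebra and the Nichols algebra:
\[ T(V)\twoheadrightarrow R\twoheadrightarrow \B(V). \]
Graded duals of pre-Nichols algebras occur as the diagrams of pointed Hopf algebras. To classify pointed Hopf algebras of finite Gelfand--Kirillov dimension, one must therefore find all $R$ with $\GK R<\infty$. Andruskiewitsch and Sanmarco \cite{ASa} call such an $R$ \emph{eminent} if all the others are its quotients, and they raised the problem of deciding when an eminent pre-Nichols algebra exists and computing it.

We solve this problem for finite-dimensional Nichols algebras with indecomposable support. Call $V$ \emph{elementary} if it is simple, $\dim V>1$, and $\supp V$ generates $G$. Say that $V$ has \emph{faithful support} if $\supp V$ injects into $G/Z(G)$.

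\begin{mainthm}\label{thmA}
Let $V$ be elementary with $\dim\B(V)<\infty$. Then $V$ has an eminent pre-Nichols algebra $\Bh(V)$. If $V$ has faithful support, then its pre-Nichols algebras of finite GK-dimension form a chain with at most three members, and either $\Bh(V)=\B(V)$ or
\[ \sum_n \dim\Bh(V)_n\,t^n=\frac{1}{1-t^N}\sum_n\dim\B(V)_n\,t^n \]
for some $N\geq2$.
\end{mainthm}

\subsection{The central extension $\Bh(V)$}
Two Yetter--Drinfeld modules \emph{centralize} each other if their double braiding is the identity. An object of the tensor subcategory generated by $V$ is \emph{transparent} if it centralizes $V$. Write $\B(V)=T(V)/I$, let $\Rel(V)=I/(VI+IV)$ be the module of minimal relations, and let $\Rel^{\rm tr}(V)$ be its largest transparent submodule. The algebra $\Bh(V)$ is obtained by making the transparent relations central instead of zero.

\begin{mainthm}\label{thmB}
Let $V$ be elementary. There is a pre-Nichols algebra $\Bh(V)$ with a braided central Hopf subalgebra $Z$ such that:
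\begin{enumerate}
\item $Z$ is the free braided commutative algebra on $\Rel^{\rm tr}(V)$;
\item $\Bh(V)$ is free over $Z$, and $\Bh(V)/Z^+\Bh(V)=\B(V)$;
\item every pre-Nichols algebra of $V$ of finite GK-dimension is a quotient of $\Bh(V)$.
\end{enumerate}
\end{mainthm}

The geometric input is the hard Lefschetz theorem for intersection cohomology of covers of symmetric powers of $\C$. It shows that the square of the antipode matches the minimal relations of $\B(V)$ with the minimal relations of its coalgebra structure. This produces $\Bh(V)$. For faithful support it also produces an action of $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ on $Z$, which gives the bound in Theorem~\ref{thmA}.

\subsection{Pointed Hopf algebras}
Dualizing gives the following.

\begin{maincor}\label{corC}
Let $H$ be a complex pointed Hopf algebra with finitely many group-like elements and $\GK H<\infty$. Suppose that its infinitesimal braiding $V$ is elementary over the group generated by $\supp V$, and that $\dim\B(V)<\infty$. Then $H$ is finitely generated and noetherian. If $V$ has faithful support, then $\GK H\leq1$.
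\end{maincor}

For $n=3,4,5$, the Fomin--Kirillov algebra $\mathcal{FK}_n$ is the Nichols algebra of an elementary module over $S_n$ with basis $x_{ij}=-x_{ji}$ \cite{MS,GG}. Here the answer is explicit.

\begin{maincor}\label{corD}
For $n=3,4,5$ this module has exactly two pre-Nichols algebras of finite GK-dimension. One is $\mathcal{FK}_n$. The other has GK-dimension one, and is defined by setting all the squares $x_{ij}^2$ equal to each other and imposing
\[ x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0 \]
for distinct indices.
\end{maincor}

\subsection{Relation to other work}
For most connected braidings of diagonal type, eminent pre-Nichols algebras were determined by Andruskiewitsch--Sanmarco \cite{ASa}, Angiono--Campagnolo--Sanmarco \cite{ACS1,ACS2} and Campagnolo \cite{Ca}. Their quotients are described in \cite{AC}, and they are applied to noetherianity in \cite{AHV}. Those proofs run through the classification of diagonal braidings and their presentations. The associated Frobenius maps and Lie algebras, which generalize Lusztig's, are studied in \cite{Le,AAR}.

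For elementary modules, the earlier results that we know of concern \emph{finite-dimensional} pre-Nichols algebras, that is, the Andruskiewitsch--Schneider conjecture. See \cite{AG,GG,GV}, and \cite{ASconj} for recent work on that conjecture. Our contribution is the case of positive GK-dimension.

The device of adjoining a primitive relation to $V$ comes from \cite{AS,ASa}. We rely on the dictionary of Kapranov--Schechtman between bialgebras and perverse sheaves \cite{KS1,KS2}, and on the rank two classification of Heckenberger--Vendramin \cite{HV}. Applying hard Lefschetz to a punctured cone is a standard technique of local Hodge theory; compare \cite{Wi}. The factorization in Lemma~\ref{rays} adapts constructions of \cite{GH,AAH}.

\subsection{Summary of paper}
Section~\ref{sec:background} fixes conventions. Section~\ref{sec:lefschetz} contains the geometric argument, which Section~\ref{sec:extension} uses to construct $\Bh(V)$. In Section~\ref{sec:growth} we prove a growth criterion in rank two and deduce Theorem~\ref{thmB}. Section~\ref{sec:center} bounds $Z$ and proves the remaining statements. Section~\ref{sec:questions} records two cases that we leave open.

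\section{Background on Nichols algebras}\label{sec:background}

\subsection{Conventions}
We use \cite{HS} as a general reference. Unless stated otherwise, algebras, subobjects and maps are taken in the semisimple category of Yetter--Drinfeld modules over $G$. Graded objects have finite-dimensional components, and graded Hopf algebras are connected.

For $x$ of degree $g\in G$, the braiding is $c(x\otimes y)=g\cdot y\otimes x$ and the twist is $\theta(x)=g\cdot x$. On a simple object $X$ the twist is a root of unity $\theta_X$. Write $\Db a=\Delta a-a\otimes1-1\otimes a$ for $a$ of positive degree. If $S$ denotes the antipode, then
\begin{equation}\label{identities}
\theta_{X\otimes Y}=c^2(\theta\otimes\theta),\qquad S^2m=m(S^2\otimes S^2)c^2,\qquad S^2a-a=(1-S)\,m(S\otimes1)\Db a .
\end{equation}
The last identity follows from $Sa=-a-m(S\otimes 1)\Db a$.

Put $T=T(V)$ and $\B=\B(V)$. Let $T^c$ be the shuffle algebra, with deconcatenation as coproduct. Then $\B$ is the image of the quantum symmetrizer $T\to T^c$. The braid group acts on $V^{\otimes n}$ through a finite group, because $V$ is a summand of a Yetter--Drinfeld module with a homogeneous basis permuted by $G$. Let $\Theta$ be the full twist. On both $T_n$ and $T^c_n$ we have $S^2=\Theta$.

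We use the following freeness theorem repeatedly.

\begin{thm}[{see \cite[\S6.3]{HS}}]\label{free}
Let $K$ be a graded right coideal subalgebra of a graded Hopf algebra $A$, and let $\pi\colon A\to Q=A/K^+A$ be the projection. Then $K=\{a:(\pi\otimes1)\Delta a=1\otimes a\}$. Moreover $A$ is a free $K$-module and a cofree $Q$-comodule, and $A\cong K\otimes Q$ as graded objects.
\end{thm}

\begin{lemma}\label{adjoin}
Let $V$ be simple, $R$ a pre-Nichols algebra of $V$, and $W\subset R_n$ a simple submodule of primitive elements, with $n\geq2$. Then $\theta_W=\theta_V^n$ and $\GK\B(V\oplus W)\leq\GK R$.
\end{lemma}

\begin{proof}
On $R_n$ we have $\theta=\theta_V^nS^2$, and $S^2=1$ on primitive elements. In the associated graded algebra of the coradical filtration of $R$, the subspace $V\oplus W$ generates a copy of $\B(V\oplus W)$. Now compare Hilbert functions, with $W$ in degree $n$.
\end{proof}

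\subsection{Transparent objects}
Suppose that $\supp V$ generates $G$. A simple transparent object has support commuting with $\supp V$, so its support is one central element $z$. Each $g\in\supp V$ acts on it by a scalar, inverse to the action of $z$ on $V_g$. Hence it is a line $\chi$. A transparent line centralizes the whole tensor subcategory generated by $V$, which contains $V^*$.

In particular, transparent objects form a symmetric category whose braiding is given by a bicharacter. A transparent line is \emph{even} or \emph{odd} according as its self-braiding is $1$ or $-1$. Lie algebras in this category are colour Lie algebras. The Poincar\'e--Birkhoff--Witt theorem holds for them, and the primitive elements of $U(\n)$ are $\n$; see \cite{Sch}.

Let $x$ span a transparent line $\chi$, and let $\sigma$ denote the action of $z$. A \emph{$\chi$-derivation} of an algebra $A$ is a linear map $D$ such that $x\otimes a\mapsto D(a)$ is a morphism and
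\[ D(ab)=D(a)b+\sigma(a)D(b). \]
If $x\in A$, the braided commutator $[x,a]=xa-\sigma(a)x$ is an example. If $\chi$ centralizes $A$, then $D\otimes1+\sigma\otimes D$ is a $\chi$-derivation of the braided tensor product $A\otimes A$. For $D=[x,-]$ it equals $[x\otimes1+1\otimes x,-]$.

\subsection{Root systems of rank two}
We need the following part of the classification of Heckenberger and Vendramin. It is read off from Theorem~2.1 and the characteristic zero examples in Section~1 of \cite{HV}.

\begin{thm}[Heckenberger--Vendramin]\label{HV}
Let $V$ be elementary and let $W$ be a simple module that does not centralize $V$. Suppose that $(V,W)$ admits all reflections and has a finite Weyl groupoid. Then $\B(V\oplus W)$ is finite-dimensional, and the elements of $\supp W$ commute with each other. Moreover $V$ is the braided vector space with constant cocycle $-1$ on either the dihedral rack of order three or the tetrahedral rack.
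\end{thm}

In these two cases $\theta_V=-1$ and $\B(V)$ has dimension $12$ or $72$. The first algebra is quadratic \cite{MS}. The second has quadratic relations and one relation of degree six \cite{Gr}.

\section{Minimal relations and the hard Lefschetz theorem}\label{sec:lefschetz}

In this section $V$ is arbitrary. Fix $n\geq2$ and let $R^{(n)}$ be the quotient of $T$ by the relations of $\B$ of degree less than $n$. It agrees with $\B$ in degrees less than $n$, and $\Rel_n(V)=\ker(R^{(n)}_n\to\B_n)$. Dually, put
\[ C_n=\{x\in T^c_n:\ \Db x\in\B\otimes\B\}. \]
The pairing between $T^c(V)$ and $T(V^*)$ identifies $C_n/\B_n$ with $\Rel_n(V^*)^*$.

\begin{defn}
For $x\in C_n$, regard $\Db x$ as an element of $R^{(n)}\otimes R^{(n)}$ and set
\[ \var(x)=(1-S)\,m(S\otimes1)\Db x\in R^{(n)}_n. \]
\end{defn}

By \eqref{identities}, the image of $\var(x)$ in $\B_n$ is $\Theta x-x$.

\begin{thm}\label{var}
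The kernel of $\var$ is contained in $\B_n$. Any $\Theta$-stable complement of $\B_n$ in $C_n$ is mapped by $\var$ isomorphically onto $\Rel_n(V)$.
\end{thm}

For a submodule $Y\subset C_n$, let $F(Y)$ be the free product of $R^{(n)}$ and $T(Y)$, with $Y$ in degree $n$. It is a graded Hopf algebra when each $x\in Y$ is given the reduced coproduct $\Db x\in R^{(n)}\otimes R^{(n)}$. It maps to $T^c$, and in $F(Y)$ we have
\begin{equation}\label{S2}
S^2x=x+\var(x)\qquad(x\in Y).
\end{equation}

\subsection{Perverse sheaves}
Let $\mathfrak B$ be the braided category generated by a universal graded bialgebra. Its degree $n$ part $\mathfrak B_n$ has the compositions $\alpha$ of $n$ as objects. Its morphisms are generated by multiplications, comultiplications and braidings. A graded Hopf algebra $A$ defines a functor
\[ M_A\colon\mathfrak B_n\to\mathrm{Vect},\qquad M_A(\alpha)=A_{\alpha_1}\otimes\dots\otimes A_{\alpha_r}. \]

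Let $\mathsf X\cong\C^{n-1}$ be the space of effective divisors of degree $n$ on $\C$ with barycenter zero, stratified by multiplicities. Then $\Sym^n\C=\C\times\mathsf X$. Let $i\colon\{0\}\to\mathsf X$ be the inclusion and $\delta_0$ the skyscraper sheaf at $0$.

\begin{thm}[Kapranov--Schechtman \cite{KS2}; see also \cite{KS1}]
The category of perverse sheaves on $\mathsf X$ constructible for this stratification is equivalent to the category of linear functors from $\mathfrak B_n$ to finite-dimensional vector spaces.
\end{thm}

We identify the two categories and use two features of the construction. The local system on the open stratum is given by the braid group representation $M(1^n)$, up to the sign character and a choice of orientation. The sheaf $\delta_0$ has value $\C$ at $(n)$ and zero elsewhere. The functor $M_\B$ has no nonzero subobject or quotient vanishing at $(1^n)$. It is therefore the intersection complex of a local system with finite monodromy.

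Rotating $\C$ through a full turn defines a natural automorphism $\mu$ of every such sheaf. We choose the direction so that $\mu$ acts on $M(1^n)$ by $\Theta$.

\begin{lemma}\label{rotation}
For $F=F(Y)$, the automorphism $\mu$ acts on $M_F(n)=F_n$ by $S^2$.
\end{lemma}

\begin{proof}
The antipode of the universal bialgebra is an endomorphism of the object $(n)$. Call a functor $M$ \emph{good} if $\mu=S^2$ on $M(n)$. Subquotients of good functors are good. If the multiplication $m\colon M(1^n)\to M(n)$ is onto, then $M$ is good, because $\mu m=m\Theta=S^2m$.

Let $A$ be the free algebra on the positive part of the coalgebra $T^c$, with the coproduct extended multiplicatively. In degrees at most $n$, $F$ is a quotient of the Hopf subalgebra of $A$ generated by $\B_{<n}$ and $Y$. So it suffices to show that $M_A$ is good.

Let $\cO=\C[t]_{(t-1)}$. Consider Yetter--Drinfeld modules over $\cO$ with an extra grading by \emph{charge}, and multiply the braiding of charges $a$ and $b$ by $t^{ab}$. Giving $V$ charge one, the same construction yields a flat deformation $A_\cO$ of $A$. Let $P=\bigoplus P_d$ be the primitive part of $A_{\C(t)}$. Each $P_d$ has charge $d$ and is isomorphic to the base change of a Yetter--Drinfeld module over $\C$.

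The quantum symmetrizers of $P$ are polynomial in $t$ and equal the identity at $t=0$, so they are invertible. Hence $T(P)$ is a Nichols algebra and embeds in $A_{\C(t)}$. The coradical associated graded of $A_{\C(t)}$ embeds in the cotensor coalgebra of $P$. Comparing dimensions gives $A_{\C(t)}=T(P)$.

Let $V'$ be a free $\cO$-form of $P_1\oplus\dots\oplus P_n\oplus\C(t)b$, where $b$ spans the unit object. Place all of $V'$ in degree one, keeping the charges. For $p\in P_d$, the element $(\ad b)^{d-1}p$ is primitive of degree $d$. The resulting Hopf map $T(P_{\leq n})\to T(V')\otimes\C(t)$ is injective on primitive elements, hence injective.

After multiplying by a power of $t-1$, we obtain an embedding of $M=M_{A_\cO}$ in $M'=M_{T(V')}$. For large $k$ we have $M\cap(t-1)^kM'\subset(t-1)M$. Thus $M_A=M/(t-1)M$ is a subquotient of $M'/(t-1)^kM'$, which is good.
\end{proof}

\subsection{Proof of Theorem~\ref{var}}
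Let $Y\subset\ker(\var)$ be a submodule with $Y\cap\B_n=0$. We must show that $Y=0$. Put $M=M_{F(Y)}$, and let $\overline M$ be its image in $M_{T^c}$. There are exact sequences
\[ 0\to\Rel_n(V)\otimes\delta_0\to M\to\overline M\to0,\qquad 0\to M_\B\to\overline M\to Y\otimes\delta_0\to0. \]
Being a subobject of $M_{T^c}$, the functor $\overline M$ has no nonzero subobject vanishing at $(1^n)$.

Let $e$ be the order of $\Theta$ on $V^{\otimes n}$. Then $\mu^e=1$ on $\overline M$. By Lemma~\ref{rotation} and \eqref{S2}, also $\mu^e=1$ on $M(n)=R^{(n)}_n\oplus Y$. Therefore $\mu^e=1$ on $M$. A monodromic perverse sheaf with trivial monodromy is equivariant (see \cite{Ve} for monodromic sheaves). So $M$ is equivariant for $\TT=\C^*$ acting on $\mathsf X$ through the $e$th power of the scaling action.

Next, every extension $0\to\delta_0\to M''\to M\to0$ splits. Indeed, by associativity the products $\B_p\otimes\B_q\to M''(n)$ with $p,q>0$ factor through a map $R^{(n)}_n\to M''(n)$. This map lifts the inclusion $R^{(n)}_n\subset M(n)$. A functional on $M''(n)$ that vanishes on its image and is the identity on $\delta_0(n)$ defines a retraction. It follows that
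\begin{equation}\label{vanishing}
H^{-1}(\mathsf X,M)=H^{-1}(i^*M)=\Ext^1(M,\delta_0)^*=0.
\end{equation}

Put $\mathsf U=\mathsf X\smallsetminus\{0\}$, and let $\hbar$ generate $H^2_\TT(\mathrm{pt})$. Let $\widetilde{\mathsf U}$ be the normalization of $\mathsf U$ in the finite Galois cover defined by the monodromy of $M_\B$. The action of $\TT$ lifts to $\widetilde{\mathsf U}$ with finite stabilizers. The quotient is a projective variety of dimension $n-2$, on which $\hbar$ is a nonzero multiple of an ample class. The sheaf $M|_{\mathsf U}=M_\B|_{\mathsf U}$ is a summand of a sum of copies of the direct image of $\mathrm{IC}_{\widetilde{\mathsf U}}$. The hard Lefschetz theorem for intersection cohomology \cite{BBD} therefore gives isomorphisms
\begin{equation}\label{HL}
\hbar^j\colon H^{-1-j}_\TT(\mathsf U,M)\xrightarrow{\ \sim\ }H^{-1+j}_\TT(\mathsf U,M)\qquad(j\geq0).
\end{equation}

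On both $\mathsf X$ and $\mathsf U$ we have the Gysin sequence
\[ H^{k-2}_\TT\xrightarrow{\hbar}H^k_\TT\to H^k\xrightarrow{\partial}H^{k-1}_\TT\xrightarrow{\hbar}H^{k+1}_\TT . \]
Let $a\in H^0(\mathsf X,M)$. By \eqref{vanishing}, $\partial a=\hbar q$ for some $q\in H^{-3}_\TT(\mathsf X,M)$, and then $\hbar^2q=0$. By \eqref{HL}, $q|_{\mathsf U}=0$. So $a|_{\mathsf U}$ comes from $H^0_\TT(\mathsf U,M)=\hbar H^{-2}_\TT(\mathsf U,M)$, and hence $a|_{\mathsf U}=0$.

The restriction map, which we have just shown to be zero, factors as
\[ H^0(i^*M)\twoheadrightarrow H^0(i^*\overline M)\hookrightarrow H^0(\mathsf U,M). \]
The first map is onto because $H^0i^*$ is right exact on perverse sheaves. The second is injective because $H^0(i^!\overline M)=\Hom(\delta_0,\overline M)=0$. Thus $H^0(i^*\overline M)=0$, and its quotient $Y$ is zero.

Finally, let $Y$ be a $\Theta$-stable complement of $\B_n$ in $C_n$. Then $(\Theta-1)Y\subset Y\cap\B_n=0$, so $\var$ embeds $Y$ in $\Rel_n(V)$. This gives $\dim\Rel_n(V^*)\leq\dim\Rel_n(V)$. Exchanging $V$ and $V^*$ gives equality. \qed

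\section{The central extension}\label{sec:extension}

From now on $V$ is elementary. Let $C^{\rm tr}_n$ be the transparent part of $C_n$. Let $\n=\n(V)$ be the image of $\bigoplus_{n\geq2}C_n^{\rm tr}$ in $\bigoplus_{n\geq 2}C_n/\B_n$, so that $\n$ is the graded dual of $\Rel^{\rm tr}(V^*)$.

\begin{lemma}\label{normalize}
If $x\in C_n$ spans a transparent line, then $[x,\B]\subset\B^+$ in $T^c$.
\end{lemma}

\begin{proof}
It suffices to treat $u=[x,v]$ for $v\in V$. We have $\Db u=[\Db x,\Delta v]\in\B\otimes\B$, so $u\in C_{n+1}$. Let $\tilde u$ be the same commutator computed in $F(\C x)$. Then $\Db\tilde u$ lies in $R^{(n)}\otimes R^{(n)}$ and lifts $\Db u$. By \eqref{identities}, \eqref{S2} and transparency,
\[ (1-S)\,m(S\otimes1)\Db\tilde u=S^2\tilde u-\tilde u=[\var(x),v] \]
in $R^{(n)}_{n+1}$.

The assertion is clear for $x\in\B_n$, so we may assume that $x$ lies in a $\Theta$-stable complement. Then $\var(x)\in\Rel_n(V)$, which vanishes in $R^{(n+1)}$. Projecting the displayed identity to $R^{(n+1)}$ gives $\var(u)=0$. By Theorem~\ref{var}, $u\in\B$.
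\end{proof}

\begin{defn}
Let $\cL=\cL(V)$ be the Hopf subalgebra of $T^c$ generated by $\B$ and all the $C_n^{\rm tr}$.
\end{defn}

\begin{prop}\label{frobenius}
The braided commutator makes $\n$ a colour Lie algebra, and there is a surjective Hopf map $\Fr\colon\cL\to U(\n)$ with kernel $\B^+\cL$. The graded Hopf subalgebras between $\B$ and $\cL$ correspond bijectively to the graded Lie subalgebras $\mathfrak a\subset\n$. The one corresponding to $\mathfrak a$ is generated by $\B$ and lifts of $\mathfrak a$, and is isomorphic to $\B\otimes U(\mathfrak a)$ as a graded object.
\end{prop}

\begin{proof}
Let $x\in C_n$ and $x'\in C_{n'}$ span transparent lines. Lemma~\ref{normalize} gives $\Db[x,x']\in\B\otimes\B$, so the commutator induces a bracket on $\n$. The same lemma shows that $\B^+\cL=\cL\B^+$ is a Hopf ideal. The quotient is generated by the image of $\n$, which consists of primitive elements.

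If $x\in C_n^{\rm tr}$ maps to zero, then it is coinvariant, so $x\in\B$ by Theorem~\ref{free}. Thus $U(\n)\to\cL/\B^+\cL$ is onto and is injective on primitive elements. It is an isomorphism.

Let $\B\subset A\subset\cL$ be a graded Hopf subalgebra. Then $\Fr(A)=U(\mathfrak a)$ for some $\mathfrak a$, and
\[ A\subset\{a:(\Fr\otimes1)\Delta a\in U(\mathfrak a)\otimes\cL\}. \]
By cofreeness the right side has the Hilbert series of $\B\otimes U(\mathfrak a)$. The left side is isomorphic to $\B\otimes A/\B^+A$, which is at least as large. So equality holds, and $A$ is determined by $\mathfrak a$. Conversely, $\B$ and the lifts of any $\mathfrak a$ generate a Hopf subalgebra with image $U(\mathfrak a)$.
\end{proof}

\begin{defn}
Let $\Bh=\Bh(V)$ be the graded dual of $\cL(V^*)$, and let $Z\subset\Bh$ be the graded dual of $U(\n(V^*))$. Write $\Bh=T/J$.
\end{defn}

\begin{prop}\label{structure}
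Parts (1) and (2) of Theorem~\ref{thmB} hold. In addition:
\begin{enumerate}
\item[(a)] the primitive elements of $\Bh$ of degree greater than one form a transparent object;
\item[(b)] every simple summand of $J/(VJ+JV)$ is either a non-transparent summand of $\Rel(V)$ of the same degree, or of the form $\chi\otimes V$ for a transparent line $\chi$. In particular, none is transparent.
\end{enumerate}
\end{prop}

\begin{proof}
Since $U(\n)$ is transparent, both $(\Fr\otimes1)\Delta$ and $c\,(1\otimes\Fr)\Delta$ are algebra maps $\cL\to U(\n)\otimes\cL$. They agree on generators, so they are equal. Dually, $Z$ is braided central in $\Bh$. By the PBW theorem, $Z$ is free braided commutative on $\n(V^*)^*=\Rel^{\rm tr}(V)$. Part (2) follows from Theorem~\ref{free} and duality. Statement (a) is dual to the fact that $\cL(V^*)$ is generated by $V^*$ and transparent elements.

For (b), lift a generating submodule of $Z$ to a graded submodule $\widetilde Z\subset I$. It maps isomorphically onto $\Rel^{\rm tr}(V)$. Since $I=J+\widetilde ZT$, the non-transparent part of $\Rel(V)$ lifts to a graded submodule $W\subset J$. Let $J'\subset J$ be the ideal generated by $W$ and $[\widetilde Z,V]$. In $T/J'$ the image of $\widetilde Z$ is braided central, and the quotient by it is $\B$. So the Hilbert series of $T/J'$ is at most that of $Z\otimes\B$, which is that of $T/J$. Hence $J'=J$.
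\end{proof}

\section{Growth and eminence}\label{sec:growth}

To apply Theorem~\ref{HV} we need to pass from finite GK-dimension to a finite Weyl groupoid.

\begin{prop}\label{ranktwo}
Let $M_1,M_2$ be simple Yetter--Drinfeld modules over a finite group that do not centralize each other. If $\GK\B(M_1\oplus M_2)<\infty$, then $(M_1,M_2)$ admits all reflections and its Weyl groupoid is finite.
\end{prop}

Put $A=\B(M_1\oplus M_2)$, graded by $\N^2$ with $M_i$ in degree $\alpha_i$. Write $\theta_i=\theta_{M_i}$ and $\theta^\gamma=\theta_1^{\gamma_1}\theta_2^{\gamma_2}$, and let $|\gamma|$ be the $\ell^1$-norm. Let $\mathsf K$ be the complexified Grothendieck ring of Yetter--Drinfeld modules. It is commutative and semisimple, and its characters satisfy $\varphi(X^*)=\overline{\varphi(X)}$. Set
\[ h=\sum_\gamma[A_\gamma]\,t^\gamma\in\mathsf K[[t_1,t_2]]. \]

\subsection{Hilbert series}
Taking logarithms gives a unique factorization
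\[ h=\prod_\beta P_\beta(t^\beta),\qquad P_\beta\in1+s\,\mathsf K[[s]], \]
over the primitive vectors $\beta\in\N^2$.

\begin{lemma}\label{rays}
Each $P_\beta$ is the class of a graded Hopf algebra.
\end{lemma}

\begin{proof}
Let $\ell\neq0$ be a linear form vanishing on $\beta$, and put $K=\{a:\Delta a\in A_{\ell\geq0}\otimes A\}$. This is a right coideal subalgebra contained in $A_{\ell\geq0}$. Let $\pi\colon A\to Q$ be as in Theorem~\ref{free}.

We claim that $\ell<0$ on all nonzero degrees of $Q$. Otherwise take $0\neq q\in Q_\gamma$ with $\gamma\neq0$, $\ell(\gamma)\geq0$ and $|\gamma|$ minimal. Then $q$ is primitive. By cofreeness it has a lift $a\in A_\gamma$ with $(\pi\otimes1)\Delta a=1\otimes a+q\otimes1$. Coassociativity gives $\Delta a-a\otimes1\in K\otimes A$. Hence $a\in K$ and $q=0$, a contradiction.

Since $h=[K][Q]$, it follows that $P_\beta$ is the class of the subalgebra $K_{\ell=0}$. Keep only the components of $\Delta$ whose two degrees both lie in $\ker\ell$. By coassociativity this maps $K_{\ell=0}$ to its tensor square. It is multiplicative because all left tensor factors have $\ell\geq0$. So $K_{\ell=0}$ is a graded Hopf algebra.
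\end{proof}

The next lemma is a version of the usual Casimir argument.

\begin{lemma}\label{casimir}
The coefficient of $t^\gamma$ in $h^{-1}$ is a combination of simple modules $X$ with $\theta_X=\theta^\gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the antipode of the bosonization $A\#\C G$, and let $L$ be an $\N^2$-graded Yetter--Drinfeld module over it. The operator $\Omega(l)=\mathcal S(l_{(-1)})l_{(0)}$ satisfies $\Omega(al)=\mathcal S^2(a)\Omega(l)$. Since $\mathcal S^2=\theta_i^{-1}$ on $M_i$, the operator $\Omega'=\theta^{\deg}\Omega$ commutes with $A\#\C G$. On a simple summand $X\subset L_\gamma$ of lowest total degree it acts by $\theta^\gamma\theta_X^{-1}$. It therefore acts by this scalar on the induced module $A\otimes X$, whose class is $[X]t^\gamma h$.

Suppose that $\Omega'=1$ on $L$, and map the module induced from the lowest part of $L$ to $L$. The kernel and cokernel again have $\Omega'=1$, and they begin in higher degree. Iterating, $[L]/h$ has the stated form. Take $L=\C$.
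\end{proof}

\subsection{Lacunary products}
Call a polynomial $p$ with $p(0)=1$ \emph{self-inversive} if $s^{\deg p}\,\overline p(1/s)$ is a scalar multiple of $p(s)$. Such a polynomial is determined by $|p|$ on the unit circle, even if $|p|$ is known only up to a constant. Indeed, there $|p|^2$ is a monomial times $p^2$.

Fix $w\in SL_2(\Z)$ with an eigenvalue $\lambda>1$. Call $f\in\C[[t_1,t_2]]$ a \emph{$w$-product} if $f=\prod_{\beta\in\N^2}p_\beta(t^\beta)$ for a family of self-inversive polynomials $p_\beta$, indexed by all primitive $\beta\in\Z^2$, with the following properties:
\begin{itemize}
\item $p_{w\beta}=p_\beta$ and $p_{-\beta}=\overline p_\beta$;
\item $p_\beta=1$ unless $\pm\beta\in\N^2$;
\item $p_\beta=1$ outside finitely many orbits of $\langle w,-1\rangle$.
\end{itemize}
These products converge on the open unit bidisc.

\begin{lemma}\label{independent}
The reciprocals of distinct $w$-products are linearly independent.
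\end{lemma}

\begin{proof}
Suppose that $\sum c_j/f_j=0$ with all $c_j\neq0$. Wherever no $f_j$ vanishes, the two largest of the numbers $|1/f_j|$ have bounded ratio. It is therefore enough to prove the following for distinct $w$-products $f,f'$ and any constant $C$. If
\[ u_r(\tau)=\log|f/f'|(r\tau),\qquad\tau\in(S^1)^2, \]
then the Haar measure of $\{|u_r|\leq C\}$ tends to zero as $r\to1$.

Choose representatives $\beta_1,\dots,\beta_m$ of the orbits occurring in $f$ or $f'$. For $0\leq\rho\leq1$, let $g_{a,\rho}(\zeta)$ be the function $\log|p_{\beta_a}/p'_{\beta_a}|(\rho\zeta)$ on $S^1$, minus its mean. Up to an additive constant,
\[ u_r=\sum_{a=1}^m\sum_{k\in\Z}g_{a,\rho_{a,k}}(\tau^{w^k\beta_a}),\qquad\rho_{a,k}=r^{|w^k\beta_a|}. \]
The summands are orthogonal in $L^2$, because their Fourier series are supported on distinct lines. Expanding the logarithms of linear factors gives
\[ \|g_{a,\rho}\|_2^2=O(\rho^2),\qquad\|g_{a,\rho}-g_{a,1}\|_2^2=O(1-\rho). \]

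We have $|w^k\beta_a|\asymp\lambda^{|k|}$. Choose $N$ with $\lambda^N\asymp(1-r)^{-1}$, and put $\psi=\sum_ag_{a,1}(\tau^{\beta_a})$. Then $u_r$ differs from $\sum_{|k|\leq N}\psi\circ w^k$ by a constant plus a function of bounded $L^2$-norm. Here $w$ also denotes the dual automorphism of the torus.

Since $f\neq f'$ and the polynomials are self-inversive, $\psi\neq0$. The functions $\psi\circ w^k$ are orthogonal, so their asymptotic variance is $\|\psi\|_2^2>0$. Also $\sum_{|\nu|>b}|\widehat\psi(\nu)|^2=O(1/b)$. The central limit theorem for ergodic toral automorphisms, due to Leonov, holds as soon as this tail is $O((\log b)^{-3})$; see \cite{LB}. Thus $u_r$, centered and divided by $\sqrt{2N+1}$, converges in law to a nondegenerate Gaussian. The probability that $u_r$ lies in an interval of length $2C$ therefore tends to zero, uniformly in the interval.
\end{proof}

\subsection{Proof of Proposition~\ref{ranktwo}}
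By assumption $\dim A_{\leq n}\leq Cn^\kappa$ for some $C$ and $\kappa$. Let $d_\beta(L)$ be the sum of the dimensions of the coefficients of $P_\beta$ of order at most $L$. These dimensions are nonnegative by Lemma~\ref{rays}. So for distinct primitive vectors $\beta_1,\dots,\beta_s\in\N^2$ of norm at most $n$,
\begin{equation}\label{count}
\prod_{j=1}^sd_{\beta_j}(L)\leq C(sLn)^\kappa.
\end{equation}

We recall the reflection theory of \cite{AHS}. One has $A\cong K\otimes\B(M_1)$, where $K$ is generated by the modules $(\ad M_1)^kM_2$. These modules are the linear coefficients of the $P_{\alpha_2+k\alpha_1}$, so by \eqref{count} they vanish for large $k$. Hence the reflection at $1$ exists. Its Nichols algebra is $K\otimes\B(M_1^*)$ as a $\Z^2$-graded object, with $M_1^*$ in degree $-\alpha_1$, and it again has polynomial growth. Repeating the argument, all reflections exist.

Extend the family $P_\beta$ to all primitive vectors by dualizing coefficients, $P_{-\beta}=P_\beta^*$, and by putting $P_\beta=1$ if $\pm\beta\notin\N^2$. The description above shows that reflections leave this family unchanged.

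Suppose that the Weyl groupoid is infinite. There are only finitely many isomorphism classes of pairs. So the automorphism group of $(M_1,M_2)$ in the groupoid is an infinite subgroup of $GL_2(\Z)$, and it contains an element $w$ of infinite order. Then $P_{w\beta}=P_\beta$. Replacing $w$ by a power, we may assume that $\det w=1$, that $\operatorname{tr}w\geq2$, and that $\theta^{w\gamma}=\theta^\gamma$ for all $\gamma$.

If $w$ is unipotent, then some orbit $w^k\alpha_i$ is infinite and grows linearly, contradicting \eqref{count}. So $w$ has an eigenvalue $\lambda>1$. Take $\beta_1,\dots,\beta_m$ in distinct orbits of $\langle w,-1\rangle$, with $P_{\beta_a}\neq1$. Apply \eqref{count} to the vectors $\pm w^k\beta_a\in\N^2$ with $|k|\leq N$, and let $N\to\infty$. This gives
\[ \prod_ad_{\beta_a}(L)\leq\lambda^{\kappa/2}\qquad\text{for all }L. \]
Hence only finitely many orbits have $P_\beta\neq1$, and every $P_\beta$ is a polynomial.

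A finite-dimensional graded Hopf algebra is Frobenius, with invertible top component. So $\varphi(P_\beta)$ is self-inversive for every character $\varphi$ of $\mathsf K$. It follows that the series
\[ f_\varphi=\varphi(h),\qquad f_0=(\dim h)(\theta_1t_1,\theta_2t_2) \]
are $w$-products.

Write the linear form $\vartheta(X)=\operatorname{tr}(\theta|X)$ on $\mathsf K$ as $\sum_\varphi c_\varphi\varphi$. Lemma~\ref{casimir} gives
\[ 1/f_0=\vartheta(h^{-1})=\sum_\varphi c_\varphi/f_\varphi. \]
By Lemma~\ref{independent}, for every series $f$ the sum of the $c_\varphi$ with $f_\varphi=f$ is $1$ if $f=f_0$, and is $0$ otherwise. Multiply by the product of the coefficients of $t_1$ and $t_2$ in $f$, and sum over $f$. We get
\[ \vartheta(M_1\otimes M_2)=\theta_1\theta_2\dim(M_1\otimes M_2). \]
On $M_1\otimes M_2$ the twist is $\theta_1\theta_2c^2$, and $c^2$ has finite order. Therefore $c^2=1$, contrary to the hypothesis. \qed

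\subsection{Proof of Theorem~\ref{thmB}}
Only part (3) remains. Let $R$ be a pre-Nichols algebra of finite GK-dimension, and suppose that the image of $J$ in $R$ is nonzero. Let $n$ be its lowest degree. Since $J$ is a Hopf ideal, the image of $J_n$ consists of primitive elements. It is a quotient of $(J/(VJ+JV))_n$. Let $W$ be a simple submodule of it.

By Proposition~\ref{structure}(b), $W$ does not centralize $V$. By Lemma~\ref{adjoin} and Proposition~\ref{ranktwo}, Theorem~\ref{HV} applies to $(V,W)$. The support of $W$ is commutative, so $W$ is not of the form $\chi\otimes V$. Hence $\Rel_n(V)\neq0$.

For both of the possible modules $V$, this forces $n$ to be even. Thus $\theta_W=(-1)^n=1$. A nonzero homogeneous $x\in W$ then has $c(x\otimes x)=x\otimes x$, so it generates a polynomial subalgebra of $\B(V\oplus W)$. This contradicts $\dim\B(V\oplus W)<\infty$. \qed

\section{The size of the central subalgebra}\label{sec:center}

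In this section we also assume that $\dim\B<\infty$. Then $\B$ is finitely presented, so $\n(V^*)$ is finite-dimensional.

\begin{prop}\label{rankone}
Suppose that $V$ has faithful support and $Z\neq\C$. Then $U(\n(V^*))$ is a polynomial algebra $\C[y]$ on one homogeneous element. Either $y$ is even and spans $\n(V^*)$, or $y$ is odd and $y,[y,y]$ is a basis of $\n(V^*)$.
\end{prop}

Let $N$ be the lowest positive degree of $Z$. Then $\Bh$ agrees with $\B$ in degrees less than $N$, and $Z_N=\Rel_N^{\rm tr}(V)$. By Theorem~\ref{var} there is an $x\in C_N$, spanning a transparent line $\chi$, such that the image $r$ of $\var(x)$ in $\Bh$ is a nonzero element of $Z_N$. Put $X=\Db x\in\Bh\otimes\Bh$, and let $E$ be multiplication by the degree.

\begin{lemma}\label{derivation}
There are a $\chi$-derivation $D$ of $\Bh$ of degree $N$ and an element $\rho$ of the $\chi$-isotypic part of $Z_N$ such that
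\begin{equation}\label{anomaly}
\Delta D=\bigl(D\otimes1+\sigma\otimes D+[X,-]+(\rho\otimes1)(1\otimes E)\bigr)\Delta.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{normalize}, $[x,v]\in\B_{N+1}$ for $v\in V$. Lift this equivariantly to $D(v)\in\Bh_{N+1}$. Then
\[ \Db D(v)-[X,\Delta v]\in(Z_N\otimes V)\oplus(V\otimes Z_N). \]

Suppose that $\chi\otimes V\cong\chi'\otimes V$ for transparent lines of degrees $z$ and $z'$. Then $z\supp V=z'\supp V$, so $z=z'$ by faithfulness, and hence $\chi\cong\chi'$. By Schur's lemma the displayed element is therefore $\rho\otimes v+\sigma(v)\otimes\rho'$, with $\rho,\rho'$ in the $\chi$-isotypic part of $Z_N$. Since $\Db(\rho'v)=\rho'\otimes v+\sigma(v)\otimes\rho'$, we can change the lift so that $\rho'=0$.

Extend $D$ to a $\chi$-derivation $T\to\Bh$. Both sides of \eqref{anomaly} are $\chi$-derivations $T\to\Bh\otimes\Bh$ along $\Delta$, because $\rho$ is braided central. They agree on $V$, so they are equal.

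It remains to see that $D(J)=0$. Suppose this holds in degrees less than $n$. Then $D$ kills $(VJ+JV)_n$, and by \eqref{anomaly} the elements of $D(J_n)$ are primitive. So $D$ induces a morphism from $\chi\otimes(J/(VJ+JV))_n$ to the primitive elements of degree $n+N$. By Proposition~\ref{structure}, the target is transparent and the source has no transparent summand. The morphism is zero.
\end{proof}

\begin{lemma}\label{nonzero}
We have $\rho\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\rho=0$. By \eqref{anomaly}, the Ore extension $O=\Bh[\xi;\sigma,D]$ is a graded Hopf algebra, where $\xi$ spans a copy of $\chi$ in degree $N$ and $\Db\xi=X$. By \eqref{identities}, $S^2\xi=\xi+r$. On elements of degree $z\in G$, the antipode $\mathcal S$ of $O\#\C G$ satisfies $\mathcal S^2=\sigma^{-1}S^2$. Since $\sigma=\pm1$ on $\chi$ and $r$ is primitive,
\begin{equation}\label{S4}
\mathcal S^4\xi=\xi+2r.
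\end{equation}

The even generators of $Z$ form a regular normal sequence in $\Bh$. The quotient is free over the braided exterior algebra on the odd generators, with fiber $\B$. Its socle is therefore one-dimensional, so it is Frobenius. Being noetherian and Auslander--Gorenstein lifts along homogeneous regular normal elements \cite{Lev} and passes to Ore extensions \cite{Ek}. For connected graded algebras it implies the Artin--Schelter Gorenstein property \cite{Lev}. Thus $O$, and hence $O\#\C G$, is noetherian and AS-Gorenstein.

For a noetherian AS-Gorenstein Hopf algebra with bijective antipode, Brown and Zhang \cite[Theorem 0.6]{BZ} extend Radford's formula. It states that $\mathcal S^4$ is the composite of an inner automorphism with left and right winding automorphisms given by the character of the homological integral.

In our case the integral is a graded one-dimensional module, so its character vanishes in positive degrees. The winding automorphisms therefore preserve $\C\xi$. If $u$ is a unit with degree zero part $u_0\in\C G$, then the degree $N$ part of $u\xi u^{-1}$ is $u_0\xi u_0^{-1}\in\xi\,\C G$. This contradicts \eqref{S4}, since $r\neq0$.
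\end{proof}

\begin{proof}[Proof of Proposition~\ref{rankone}]
Let $\pi\colon\Bh\to\B$ be the projection and let $f\in Z$. The term $[X,\Delta f]$ in \eqref{anomaly} vanishes by centrality. Applying $\pi\otimes\pi$ shows that $\pi D(f)$ is primitive of degree greater than one, hence zero. Applying $\pi\otimes1$ then shows that $D(f)\in Z$, by Theorem~\ref{free}. So $D$ acts on $Z$.

View $y\in\n(V^*)$ as a functional on $Z$ vanishing on $\C+(Z^+)^2$, and put $\partial_y=(y\otimes1)\Delta$. These operators form a colour Lie algebra $\mathfrak m$ of derivations of $Z$, isomorphic to $\n(V^*)$. The eigenvalues of $\ad E$ on $\mathfrak m$ are negative. The functional $y\circ D$ again lies in $\n(V^*)$, and applying $y\otimes1$ to \eqref{anomaly} gives
\begin{equation}\label{bracket}
[\partial_y,D]=\partial_{y\circ D}+y(\rho)E.
\end{equation}

By Lemma~\ref{nonzero} we can choose $y$ of degree $N$ and type $\chi^*$ with $y(\rho)=1$. Writing $\partial=\partial_y$, we have
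\[ [\partial,D]=E,\qquad[E,D]=ND,\qquad[E,\partial]=-N\partial. \]
Let $\mathfrak s$ be the Lie superalgebra generated by $\partial$ and $D$. If $\chi$ is even, $\mathfrak s$ is $\mathfrak{sl}_2$. If $\chi$ is odd, then $[\partial^2,D]=N\partial$ and $[\partial^2,D^2]=NE$, and $\mathfrak s$ is $\mathfrak{osp}(1|2)$ with basis $\partial^2,\partial,E,D,D^2$. In both cases $E$ is a multiple of the commutator of two even elements.

By \eqref{bracket}, $\mathfrak s+\mathfrak m$ is stable under $\mathfrak s$. On the finite-dimensional module $(\mathfrak s+\mathfrak m)/\mathfrak s$, the operator $\ad E$ has trace zero and only negative eigenvalues. So this module is zero. Hence $\mathfrak m$ is spanned by $\partial$ in the even case, and by $\partial$ and $\partial^2\neq0$ in the odd case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The algebra $\Bh\cong Z\otimes\B$ has polynomial growth, so it is eminent by Theorem~\ref{thmB}. By Proposition~\ref{frobenius} and duality, the pre-Nichols algebras of finite GK-dimension correspond to the graded Lie subalgebras of $\n(V^*)$. If $V$ has faithful support, Proposition~\ref{rankone} shows that these are $0$, $\n(V^*)$, and $\C[y,y]$ in the odd case. It also shows that $Z$ is either $\C$ or has Hilbert series $1/(1-t^N)$.
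\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
For the coradical filtration, $\operatorname{gr}H=A\#\C G(H)$, where $\B(V)\subset A\subset T^c(V)$ is a graded Hopf subalgebra \cite{AS}. The subalgebra generated by $A_{\leq n}$ is a finitely generated graded Hopf algebra of GK-dimension at most $\GK H$. Its graded dual is therefore a pre-Nichols algebra of $V^*$ of finite GK-dimension. Theorem~\ref{thmB}, applied to $V^*$ for every $n$, gives $A\subset\cL(V)$.

By Proposition~\ref{frobenius}, $A$ is generated by $\B$ and lifts of a Lie subalgebra $\mathfrak a\subset\n(V)$. Filter $A$ by placing $\B$ in degree zero and these lifts in degree one. The associated graded algebra is a finite module over a quotient of the free braided commutative algebra on $\mathfrak a$. So $A$, $\operatorname{gr}H$ and $H$ are finitely generated and noetherian, and $\GK H=\GK U(\mathfrak a)$. For faithful support this is at most one, by Proposition~\ref{rankone} applied to $V^*$.
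\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
The group $S_n$ has trivial center, so the support is faithful and the only transparent line is the unit object. The algebra $\mathcal{FK}_n$ is quadratic, and the invariant elements of $V\otimes V$ of degree $1\in S_n$ are spanned by $\sum_{i<j}x_{ij}^2$. Hence $\n(V^*)$ is one-dimensional and even.

By the proof of Proposition~\ref{structure}, $J$ is generated by the relations in the statement together with the commutators of $\sum x_{ij}^2$ with $V$. These commutators vanish once all the squares are equal.
\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{Non-faithful support}
Faithfulness was used only to apply Schur's lemma in Lemma~\ref{derivation}. Can the bound in Theorem~\ref{thmA} be obtained by the same method without it?

\subsection{Decomposable braidings}
The construction of $\cL(V)$ only requires that $\supp V$ generate $G$, but we have proved eminence only for simple $V$. For which of the decomposable modules in \cite{HV} is the graded dual of $\cL(V^*)$ eminent?

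\end{document}
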